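\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\x}{\boldsymbol{x}}

\begin{document}

\title{Space Curves from Nonlinear Schr\"odinger Solutions: The Optimal Use of the Magnus Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct construction of vortex filaments from nonlinear Schr\"odinger (NLS) solutions by Abhinav and Guha [arXiv:1905.06659] truncates a Magnus expansion whose convergence is guaranteed only on short arcs. We give an explicit formula that converts the first $N$ Magnus terms into the frame of a filament of any total curvature $\Theta<2(N+1)$, with a closed-form error bound that decays faster than exponentially in $N$. We prove that, in the worst case, no use of these terms, linear or not, improves on this bound by more than an absolute constant. It follows that $\Theta/2+O(\Theta^{1/3})$ terms are both necessary and sufficient. For general unitary evolution, the best possible error is identified exactly with the value of an extremal problem for entire functions.
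\end{abstract}

\maketitle

In the local induction approximation of Da Rios and Betchov \cite{DaRios}, a thin vortex is a unit-speed curve $\x(s,t)\in\mathbb{R}^3$ that moves by
\begin{equation}
\x_t=\x_s\times\x_{ss}.\label{BF}
\end{equation}
Its tangent obeys the equation of the continuum Heisenberg chain. Hasimoto \cite{Hasimoto} combined the curvature $\kappa$ and torsion $\tau$ into $q=\kappa\exp(i\int^s\tau\,ds')$, which for a suitable time-dependent phase solves the NLS equation
\begin{equation}
q_t-iq_{ss}-\tfrac{i}{2}|q|^2q=0.\label{NLS}
\end{equation}
Any other focusing coupling reduces to this one by rescaling $q$.

\paragraph*{}The return from $q$ to the curve was carried out for solitons by Hasimoto, Lamb and Sym \cite{Hasimoto,LambSym}. For a general smooth solution the curve is determined by a linear system for a moving frame \cite{Koiso}. Abhinav and Guha \cite{AG} proposed to make this step explicit through the Magnus expansion \cite{Magnus} of the Frenet--Serret system, kept to fourth order. They give no error estimate, and they note that the range of the construction is limited by convergence. The available criterion is $\int(\kappa^2+\tau^2)^{1/2}ds<\pi$.

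\paragraph*{}For a generator of integrated norm $\sigma$, the convergence condition $\sigma<\pi$ cannot be relaxed in general \cite{Conv}. The recent truncation bound of Apel, Cubitt and Onorati \cite{ACO} is of order $N^{-3/2}(\sigma/\xi)^{N+1}$ and requires $\sigma<\xi\approx1.087$. Numerical inversions of the Hasimoto map use Magnus terms on short steps \cite{BMS}. The Dyson series converges everywhere, but its remainder bound $\sigma^{N+1}/(N+1)!$ becomes small only when $N\gtrsim e\sigma$. Convergence at the faster rate of Bessel functions is familiar from Chebyshev propagators for constant generators \cite{TEK}, and from expansions in the spectral parameter for Schr\"odinger and Dirac operators \cite{NSBF}. These are the closest precedents for our upper bound. We know of no earlier determination of how much the first $N$ Magnus terms can reveal.

\paragraph*{}This letter answers that question. We first construct a formula in these terms that is free of any convergence condition (Theorem 1). We then show that it is optimal for filaments up to a constant, also when the curve is subdivided (Theorem 2), and find the exact optimum for general unitary evolution (Theorem 3). Finally we return to the two examples of Ref.~\cite{AG}.

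\paragraph*{}We use the standard parallel frame \cite{Koiso}, written with quaternions $\qi,\qj,\qk$. Quaternions are identified with $2\times2$ matrices, so that the modulus is the operator norm and imaginary quaternions are anti-Hermitian. Regarding $q$ as $\mathrm{Re}\,q+\qi\,\mathrm{Im}\,q$, consider
\begin{equation}
\begin{gathered}
Y_s=AY,\qquad Y_t=BY,\qquad Y(0,0)=1,\\
A=-\tfrac12q\qk,\qquad B=-\tfrac12\qi q_s\qk+\tfrac14|q|^2\qi .
\end{gathered}\label{frame}
\end{equation}
From $\qk q=\bar q\qk$ one finds
\[
A_t-B_s+[A,B]=-\tfrac12\big(q_t-\qi q_{ss}-\tfrac{\qi}{2}|q|^2q\big)\qk .
\]
Thus every smooth NLS solution determines a unit quaternion $Y(s,t)$, and with it the orthonormal frame $(\bar Y\qi Y,\bar Y\qj Y,\bar Y\qk Y)$. Since $(\bar Y\qi Y)_t=\bar Yq_s\qk Y=(\bar Yq\qk Y)_s$, the form
\begin{equation}
d\x=\bar Y(\qi\,ds+q\qk\,dt)Y\label{curve}
\end{equation}
is closed. Its primitive has $\x_{ss}=\bar Yq\qj Y$ and solves Eq.~(\ref{BF}). The time equation fixes the rigid motion that is left free in Ref.~\cite{AG}.

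\paragraph*{}Along any path in the $(s,t)$ plane, Eq.~(\ref{frame}) reads $Y'=\mathcal{A}Y$ with $\mathcal{A}$ anti-Hermitian. On an arc at fixed time,
\begin{equation}
\int\|\mathcal{A}\|=\frac{\Theta}{2},\qquad\Theta=\int|q|\,ds=\int\kappa\,ds,
\end{equation}
so only the total curvature $\Theta$ enters. Let $Y(\epsilon)$ be the endpoint value of the solution of $Y'=\epsilon\mathcal{A}Y$ that starts from $1$. It is entire in the complex scalar $\epsilon$. For small $\epsilon$,
\begin{equation}
Y(\epsilon)=\exp\sum_{n\ge1}\epsilon^n\Omega_n=\sum_{n\ge0}\epsilon^nD_n .
\end{equation}
Here $\Omega_1=\int\mathcal{A}$, $\Omega_2=\frac12\iint_{u_1>u_2}[\mathcal{A}(u_1),\mathcal{A}(u_2)]$, and so on, are the Magnus terms. Those of the $3\times3$ system for the same frame are their adjoint images and carry the same information. The Dyson terms are $D_0=1$ and
\begin{equation}
D_n=\sum_{l=1}^n\frac1{l!}\sum_{n_1+\dots+n_l=n}\Omega_{n_1}\cdots\Omega_{n_l}.\label{Dyson}
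\end{equation}
Hence $\Omega_1,\dots,\Omega_N$ and $D_1,\dots,D_N$ determine each other. The task is to recover $Y(1)$ from either list.

\paragraph*{}Throughout, $N\ge1$ and $m=N+1$. For $0<\sigma<m$ put
\begin{equation}
\begin{gathered}
\mu=\sqrt{1-\sigma^2/m^2},\qquad r=\frac{\sigma}{m(1+\mu)},\\
K=K_m(\sigma)=(re^{\mu})^m=e^{-m(\mathrm{artanh}\,\mu-\mu)}<1 .
\end{gathered}\label{K}
\end{equation}
This is the function in Kapteyn's inequality for the Bessel function $J_m(\sigma)$ \cite{Watson}. Define the real weights
\begin{multline}
c_n=e^{m(\mu-1)}(1+r^2)^n\sum_{0\le l\le(N-n)/2}(-r^2)^l\\
\times\big(1-r^{2(m-n-2l)}\big)L_l^{(n-1)}(2m),\label{weights}
\end{multline}
where the Laguerre polynomials are generated by
\begin{equation}
\sum_{l\ge0}L_l^{(\alpha)}(X)y^l=(1-y)^{-\alpha-1}e^{-Xy/(1-y)}.\label{Lag}
\end{equation}
The weights depend only on $N$ and $\sigma$.

\paragraph*{Theorem 1.}{\it Let $\mathcal{A}$ be an integrable family of anti-Hermitian matrices of any size with $\int\|\mathcal{A}\|\le\sigma<m$. Then}
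\begin{equation}
\hat Y=\sum_{n=0}^Nc_nD_n\quad\text{\it obeys}\quad\|Y(1)-\hat Y\|\le K_m(\sigma).\label{main}
\end{equation}

\paragraph*{Proof.}If $\psi'=\epsilon\mathcal{A}\psi$, then $\langle\psi,\mathcal{A}\psi\rangle$ is imaginary, so $(|\psi|^2)'\le2|\mathrm{Im}\,\epsilon|\,\|\mathcal{A}\|\,|\psi|^2$. Therefore
\begin{equation}
\|Y(\epsilon)\|\le e^{\sigma|\mathrm{Im}\,\epsilon|}.\label{type}
\end{equation}
For $|w|<1$ set
\[
\epsilon(w)=\frac{2m}{\sigma}\frac{w}{1+w^2},\qquad P(w)=\frac{1-w^2}{1+w^2}.
\]
Then $\epsilon(r)=1$, $P(r)=\mu$, and
\[
\sigma|\mathrm{Im}\,\epsilon|=\frac{2m|\mathrm{Im}\,w|(1-|w|^2)}{|1+w^2|^2}
\le\frac{m(1-|w|^4)}{|1+w^2|^2}=m\,\mathrm{Re}\,P .
\]
By Eq.~(\ref{type}), the analytic function
\[
G(w)=e^{-mP(w)}Y(\epsilon(w))=\sum_{j\ge0}G_jw^j
\]
has norm at most $1$ in the unit disc.

We now apply a classical recovery formula for bounded analytic functions \cite{Recovery}, which is derived as follows. Average $e^{-im\theta}G(\varrho e^{i\theta})$ against the Poisson kernel $\sum_{l\in\mathbb{Z}}r^{|l|}e^{il\theta}$, which is positive with mean $1$, and let $\varrho\uparrow1$. This gives $\|\sum_jr^{|j-m|}G_j\|\le1$. After multiplication by $r^m$, it reads
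\begin{equation}
\Big\|G(r)-\sum_{j=0}^N\big(r^j-r^{2m-j}\big)G_j\Big\|\le r^m.\label{Poisson}
\end{equation}
Since $P=1-2w^2/(1+w^2)$ and $2m/\sigma=(1+r^2)/r$, Eq.~(\ref{Lag}) with $y=-w^2$ yields
\[
G_j=e^{-m}\sum_{n+2l=j}\Big(\frac{1+r^2}{r}\Big)^n(-1)^lL_l^{(n-1)}(2m)\,D_n .
\]
Multiplying Eq.~(\ref{Poisson}) by $e^{m\mu}$ gives Eq.~(\ref{main}). \hfill$\square$

\paragraph*{}The bound is exponentially smaller than that of the Dyson series. Indeed $e^\mu/(1+\mu)\le e/2$ and $m!\le e\sqrt m\,(m/e)^m$, so
\begin{equation}
K_m(\sigma)\le\Big(\frac{e\sigma}{2m}\Big)^m\le\frac{e\sqrt m}{2^m}\,\frac{\sigma^m}{m!}.\label{gain}
\end{equation}
Near $m=\sigma$, the inequalities $\mathrm{artanh}\,\mu-\mu\ge\mu^3/3$ and $\mu^2\ge1-\sigma/m$ give
\begin{equation}
K_m(\sigma)\le\exp\Big[-\frac{(m-\sigma)^{3/2}}{3\sqrt m}\Big].\label{edge}
\end{equation}

\paragraph*{}For a filament, $\hat Y$ is a quaternion within distance $K<1$ of the unit quaternion $Y$. The two therefore make an angle of at most $\arcsin K$ in $\mathbb{R}^4$. Consequently $\hat Y/|\hat Y|$ defines an exactly orthonormal frame, which differs from the true one by a rotation through at most $2\arcsin K$. Such a rotation moves a unit vector by at most $2K$.

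Now take the path $(0,0)\to(0,t)\to(s,t)$, with $\sigma$ a bound for $\int\|\mathcal{A}\|$ on it. The same weights serve for each initial part of the path. Inserting $\hat Y/|\hat Y|$ in Eq.~(\ref{curve}) produces a unit-speed curve $\hat\x$ with
\begin{equation}
|\hat\x-\x|\le2K_m(\sigma)\Big(|s|+\Big|\int_0^t|q(0,t')|\,dt'\Big|\Big).\label{position}
\end{equation}
As $N\to\infty$, the construction thus converges for every smooth NLS solution, uniformly on bounded sets of $(s,t)$. If only the shape at time $t$ is wanted, the first leg is omitted and $\sigma=\Theta/2$.

\paragraph*{}To state optimality, fix a time and divide $[0,L]$ into $p\ge1$ segments. A {\it rule} is an arbitrary map that assigns a rotation to the first $N$ Magnus terms of all the segments. Truncated Magnus exponentials, their products, and all resummations of the same terms are rules. The error of a rule is the rotation angle between its output and the true frame at $L$, taken relative to the frame at $0$. Let $\vartheta$ be the infimum, over all rules, of the worst error on Schwartz-class NLS solutions with total curvature at most $2\sigma$ on each segment. Let $j_m'=m+O(m^{1/3})$ be the first positive zero of $J_m'$, where $|J_m|$ attains its maximum on $\mathbb{R}$ \cite{Watson}.

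\paragraph*{Theorem 2.}{\it For all $N,p\ge1$ and $0<\sigma<m$,}
\begin{equation}
\min\Big\{2p\arcsin\frac{K}{5},\,\frac\pi2\Big\}\le\vartheta\le2p\arcsin K.\label{minimax}
\end{equation}
{\it The upper bound is achieved by using Eq.~(\ref{main}) on each segment. If $\sigma\ge j_m'$, then $\vartheta\ge\pi/2$.}

\paragraph*{}The lower bound requires different filaments with identical Magnus terms. We build them from the class $\mathcal{B}_m$ of entire functions $f$ of exponential type at most $1$ that are real and bounded by $1$ in modulus on $\mathbb{R}$, and satisfy $f(z)=O(z^m)$ at the origin. The first step below is a variant of Levitan's periodization \cite{Akhiezer}. The completion and factorization steps come from quantum signal processing \cite{QSP}, and we include their short proofs.

\paragraph*{Lemma 1.}{\it Let $f\in\mathcal{B}_m$, $\sigma>0$ and $0<\delta<|f(\sigma)|$. There are $h>0$, an integer $d\le2\sigma/h$, and two products $Y_1(\epsilon),Y_2(\epsilon)$, each of $d$ factors $e^{h\epsilon v/2}$ with unit imaginary quaternions $v$, such that}
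\begin{equation}
Y_1(\epsilon)-Y_2(\epsilon)=O(\epsilon^m),\quad|Y_1(1)-Y_2(1)|=2\delta.\label{twins}
\end{equation}
{\it If $f$ is even or odd, every $v$ can be taken in the plane of $\qj$ and $\qk$.}

\paragraph*{Proof.}With $S(u)=\sin u/u$, put
\[
\varphi(\epsilon)=f\big((\sigma-mh/2)\epsilon\big)^2\,S(h\epsilon/2)^{2m}.
\]
Choose $h<2\sigma/m$ so small that $\varphi(1)>\delta^2$. Then choose $\lambda\in(0,1)$ so that
\[
g(\epsilon)=\lambda\sum_{l\in\mathbb{Z}}\varphi(\epsilon+2\pi l/h)
\]
has $g(1)=\delta^2$. The function $\varphi$ is integrable and of exponential type at most $2\sigma$. By the Paley--Wiener theorem its Fourier transform vanishes outside $[-2\sigma,2\sigma]$. Hence $g$ is a trigonometric polynomial in $h\epsilon$ of degree at most $d=\lfloor2\sigma/h\rfloor$.

The identity $\sum_lS(u+\pi l)^2=1$ shows that $0\le g\le1$. Moreover $g=O(\epsilon^{2m})$. For the term $l=0$ this follows from the zero of $f$, and the other terms are bounded by $\sin^{2m}(h\epsilon/2)/|h\epsilon/2+\pi l|^{2m}$. If $f$ is even or odd, then $g$ is even.

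By the Fej\'er--Riesz theorem, $4g(1-g)=|Q(e^{ih\epsilon})|^2$ for a polynomial $Q$ of degree at most $2d$, whose coefficients can be taken real when $g$ is even. For real $\epsilon$ write $e^{-idh\epsilon}Q(e^{ih\epsilon})=R_1+iR_2$ with $R_1,R_2$ real, and set
\[
U=1-2g+R_1\qi+R_2\qj .
\]
Then
\begin{equation}
|U|=1,\qquad|U-1|^2=4g,\qquad U(0)=1.\label{U}
\end{equation}
When $g$ is even, $R_1$ is even and $R_2$ is odd, so that
\begin{equation}
U(-\epsilon)=\qi\,U(\epsilon)\,\qi^{-1}.\label{parity}
\end{equation}

In the variable $\theta=h\epsilon/2$, the frequencies of $U$ belong to $n,n-2,\dots$ with $n=2d$. Consider any unit-length trigonometric polynomial of this form with $n\ge1$, and let $a\cos n\theta+b\sin n\theta$ be its top term. The frequency $2n$ in $|U|^2=1$ gives $|a|=|b|$ and $\mathrm{Re}(b\bar a)=0$. If $a\neq0$, then $v=ba^{-1}$ is a unit imaginary quaternion and the top term equals $e^{n\theta v}a$. If $a=0$, take $v=\qj$. In both cases $e^{-\theta v}U$ has frequencies among $n-1,n-3,\dots$. Under Eq.~(\ref{parity}), $a$ commutes and $b$ anticommutes with $\qi$. Then $v$ lies in the plane of $\qj$ and $\qk$, and $e^{-\theta v}U$ again satisfies Eq.~(\ref{parity}).

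Iterating, and using $U(0)=1$, we obtain $U=e^{\theta v_1}\cdots e^{\theta v_{2d}}$. Define
\[
Y_1=e^{-\theta v_d}\cdots e^{-\theta v_1},\qquad Y_2=e^{\theta v_{d+1}}\cdots e^{\theta v_{2d}}.
\]
Then $U=Y_1^{-1}Y_2$, and Eq.~(\ref{U}) gives $|Y_1-Y_2|=2\sqrt g$ for real $\epsilon$. This proves Eq.~(\ref{twins}). \hfill$\square$

\paragraph*{}We next need a member of $\mathcal{B}_m$ that is comparable to $K_m$ on all of $(0,m)$. The normalized function $J_m$ loses a power of $m$, but a product of Bessel functions of half the order does not.

\paragraph*{Lemma 2.}{\it With $\nu=m/2$, the function}
\begin{equation}
f(z)=\frac{\pi z}{4}J_\nu(z/2)J_\nu'(z/2)\label{f}
\end{equation}
{\it belongs to $\mathcal{B}_m$, is even or odd, and satisfies $f(\sigma)>K_m(\sigma)/5$ for $0<\sigma<m$.}

\paragraph*{Proof.}$J_\nu(u)$ is $u^\nu$ times an even real entire function of type $1$. Thus $f$ is $z^m$ times an even real entire function of type at most $1$.

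Write $\partial=u\,d/du$, $y=J_\nu(u)$ and $F=y\,\partial y$, so that $f(z)=\frac\pi2F(z/2)$. Bessel's equation gives
\begin{equation}
\partial F=(\partial y)^2+(\nu^2-u^2)y^2.\label{dF}
\end{equation}
The function $F$ vanishes at $0$ and at arbitrarily large $u$, so it suffices to bound it at its positive critical points. At such a point with $F\ne0$, Eq.~(\ref{dF}) forces $u>\nu$ and $|F|=\sqrt{u^2-\nu^2}\,J_\nu(u)^2$. The classical inequality
\[
\sqrt{u^2-\nu^2}\,J_\nu(u)^2\le2/\pi\qquad(u\ge\nu\ge1/2),
\]
see Sec.~13.74 of Ref.~\cite{Watson}, now shows that $|f|\le1$ on $\mathbb{R}$.

For $0<u<\nu$, Eq.~(\ref{dF}) and the arithmetic--geometric mean inequality give $\partial F\ge2\sqrt{\nu^2-u^2}\,F$. Hence, on $(0,m)$,
\[
\sigma f'\ge\sqrt{m^2-\sigma^2}\,f,\qquad\sigma K_m'=\sqrt{m^2-\sigma^2}\,K_m ,
\]
where the equality follows by differentiating Eq.~(\ref{K}). So $f/K_m$ is nondecreasing. As $\sigma\to0$ we have $f\sim\frac\pi2\nu(\sigma/4)^m/\Gamma(\nu+1)^2$ and $K_m\sim(e\sigma/4\nu)^m$. Stirling's bound $\Gamma(\nu+1)<\sqrt{2\pi\nu}\,(\nu/e)^\nu e^{1/(12\nu)}$ and $\nu\ge1$ then give
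\[
\frac{f}{K_m}\ge\frac{\pi\nu\,(\nu/e)^{2\nu}}{2\,\Gamma(\nu+1)^2}>\frac{e^{-1/6}}{4}>\frac15 .\qquad\square
\]

\paragraph*{Proof of Theorem 2.}The rotation angle is a bi-invariant distance, so the errors of the $p$ segments at most add. This gives the upper bound.

For the lower bound, define $\delta\le K/5$ by
\[
4p\arcsin\delta=\min\{4p\arcsin(K/5),\pi\},
\]
and apply Lemma 1 to the function (\ref{f}). Each $v$ has the form $-e^{\qi\phi}\qk$. By Eq.~(\ref{frame}), the factor $e^{h\epsilon v/2}$ is the propagator of $q=he^{i\phi}\chi(s)$ for any smooth bump $\chi\ge0$ of unit integral. Placing $d$ disjoint bumps in a segment therefore realizes any one of $Y_1^{\pm1},Y_2^{\pm1}$, with total curvature $dh\le2\sigma$.

Let one profile realize $Y_2,Y_1^{-1},Y_2,Y_1^{-1},\dots$ on successive segments, and let another realize $Y_1,Y_2^{-1},Y_1,Y_2^{-1},\dots$. Both are smooth and compactly supported, so they are the values at the given time of global Schwartz-class solutions of Eq.~(\ref{NLS}). By Eq.~(\ref{twins}), their first $N$ Magnus terms agree on every segment.

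Their total propagators $Y_{\rm I},Y_{\rm II}$ satisfy $Y_{\rm II}^{-1}Y_{\rm I}=U^p$, for both even and odd $p$. Since $\mathrm{Re}\,U(1)=1-2\delta^2=\cos(2\arcsin\delta)$, the final frames differ by the angle $4p\arcsin\delta$. Any rule gives the same answer for both, and so errs by at least half this angle on one of them.

If $\sigma\ge j_m'$, apply Lemma 1 at the point $j_m'$ to $f=J_m/J_m(j_m')$, with $\delta=\sin(\pi/4p)$. The two frames then differ by a half turn. \hfill$\square$

\paragraph*{}Take $p=1$ and any fixed tolerance in $(0,\pi/2)$. Equation~(\ref{edge}) shows that $m=\sigma+O(\sigma^{1/3})$ suffices to meet it, while Theorem 2 requires $j_m'>\sigma$. The least number of Magnus terms that determines the frame to this tolerance, for all arcs of total curvature at most $\Theta$, is therefore
\begin{equation}
N=\frac\Theta2+O(\Theta^{1/3}),\qquad\Theta\to\infty.\label{count}
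\end{equation}
If $q$ has finite mass $M=\int|q|^2ds$, which is conserved, then $\Theta\le\sqrt{ML}$ on every arc of length $L$. A single set of weights, with $\sigma=\sqrt{ML}/2$, then reconstructs the shape of all such arcs at all times.

\paragraph*{}The same construction settles the corresponding problem for quantum evolution with no loss in the constant. Put
\begin{equation}
E_m(\sigma)=\sup\{f(\sigma):f\in\mathcal{B}_m\}.
\end{equation}

\paragraph*{Theorem 3.}{\it Fix $\sigma>0$ and a matrix size of at least $2$, and consider all anti-Hermitian generators with $\int\|\mathcal{A}\|\le\sigma$. Among all matrix-valued functions of $\Omega_1,\dots,\Omega_N$, the least worst-case error in operator norm for $Y(1)$ is exactly $E_m(\sigma)$. It is attained by a combination of $D_0,\dots,D_N$ with real weights independent of the matrix size. For $\sigma<m$ one has $K_m(\sigma)/5<E_m(\sigma)\le K_m(\sigma)$.}

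\paragraph*{Proof.}For each $0<\delta<E_m(\sigma)$, Lemma 1 gives two admissible piecewise constant $2\times2$ generators with the same data, whose propagators are $2\delta$ apart. Adding a zero block covers larger sizes. Thus no method has worst-case error below $E_m(\sigma)$.

For the converse we use the duality argument of optimal recovery \cite{Recovery}. Let $X$ be the real space of entire functions of type at most $1$ that are real and bounded on $\mathbb{R}$, with the supremum norm on $\mathbb{R}$. On the subspace where $f=O(z^m)$, the functional $f\mapsto f(\sigma)$ has norm $E_m(\sigma)$. By the Hahn--Banach theorem it extends to a functional $\Lambda$ on $X$ with the same norm. The difference $f(\sigma)-\Lambda f$ vanishes on that subspace, so it is a linear combination of $f(0),\dots,f^{(N)}(0)$. Hence there are real $c_n^*$ such that
\[
\Big|f(\sigma)-\sum_{n=0}^Nc_n^*\frac{\sigma^nf^{(n)}(0)}{n!}\Big|\le E_m(\sigma)\sup_{\mathbb{R}}|f|
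\]
for all $f\in X$. For unit vectors $\psi_1,\psi_2$, the function $\mathrm{Re}\langle\psi_1,Y(z/\sigma)\psi_2\rangle$ of real $z$ extends, by Eq.~(\ref{type}), to an element of $X$ of norm at most $1$. Taking the supremum over $\psi_1,\psi_2$ gives $\|Y(1)-\sum_nc_n^*D_n\|\le E_m(\sigma)$. The last assertion follows from Lemma 2 and Theorem 1. \hfill$\square$

\paragraph*{}We now evaluate the bound for the two kinds of solution treated in Ref.~\cite{AG}. The self-similar solution
\begin{equation}
q=t^{-1/2}\exp i\Big(\frac{s^2}{4t}+\frac12\ln t\Big),\qquad t>0,
\end{equation}
of Eq.~(\ref{NLS}) has $\kappa=t^{-1/2}$ and $\tau=s/2t$. With $y=s/\sqrt t$, the integrated torsion on $[0,s]$ is $y^2/4$, so the Frenet--Serret convergence criterion forces $y<2\sqrt\pi$. In Theorem 1 we have $\sigma=y/2$, and every $y$ can be reached. For instance, $y=10$ and $N=12$ give $\mu=12/13$, $r=1/5$ and
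\[
K=e^{12}/5^{13}<1.4\times10^{-4}.
\]
The Dyson remainder bound for the same data is $5^{13}/13!\approx0.2$.

\paragraph*{}The soliton of Eq.~(\ref{NLS}), with $\rho>0$ and velocity $V$, is
\begin{equation}
q=2\rho\,\mathrm{sech}[\rho(s-Vt)]\,e^{i[Vs/2+(\rho^2-V^2/4)t]}.
\end{equation}
Its constant torsion $V/2$ violates the Frenet--Serret criterion on long arcs whenever $V\ne0$. Each half of the filament, measured from the peak, has total curvature $\pi$. We may therefore take $\sigma=\pi/2$ for all $\rho$, $V$, $s$ and $t$. At the order $N=4$ used in Ref.~\cite{AG}, Eq.~(\ref{weights}) becomes
\begin{equation}
\begin{aligned}
c_0&=C(1+11u+51u^2+11u^3+u^4),\\
c_1=c_2&=C(1+u)^2(1+9u+u^2),\\
c_3=c_4&=C(1+u)^4,
\end{aligned}
\end{equation}
with $u=r^2$ and $C=(1-u)e^{-10u/(1+u)}$. Since $K_5(\pi/2)<0.0126$, four terms determine the frame, relative to the frame at the peak, to within $1.5^\circ$ along the whole infinite filament. With eight terms the bound is $K_9(\pi/2)<2.3\times10^{-6}$.

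\paragraph*{}In conclusion, the radius of convergence of the Magnus series does not limit the direct reconstruction of filaments. Equations~(\ref{Dyson}), (\ref{weights}) and (\ref{main}) recover the evolution from any smooth NLS solution with the error (\ref{position}). Asymptotically each Magnus term accounts for two radians of total curvature, and no other processing of these terms achieves more. The optimality proved here is a worst-case statement about the frame. It does not exclude better accuracy for special solutions or from other data, and it does not concern the cost of evaluating the nested integrals. The exact constant in Eq.~(\ref{minimax}) for filaments, and a matching lower bound for the position, remain open.

\end{document}
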